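\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ijbar}{{i\overline{j}}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Optimal Interior $C^{2,\beta}$ Estimate\\
for the Complex Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Hu, Huang, Liu, Sheng and Zhang proved an interior $C^{2,\beta}$
estimate for plurisubharmonic $C^{1,\alpha}$ solutions of
$\det(u_{\ijbar})=f$, where $\alpha>1-2/n$ and $0<f\in C^\beta$.
We give a short proof. The Laplacian of $u$ is bounded by maximizing one
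explicit function of a point and an averaging radius, with no iteration and
no auxiliary Dirichlet problem. The estimate then follows from the classical
theory of uniformly elliptic equations.
\end{abstract}

\section{Introduction}

Smoothness and positivity of $f$ do not guarantee interior regularity for
plurisubharmonic solutions of
\begin{equation}\label{MA}
 \det(u_{\ijbar})=f
\end{equation}
in a domain of $\C^n$, $n\ge2$. The standard example is
$(1+|z_1|^2)|(z_2,\dots,z_n)|^{2-2/n}$, which is $C^{1,1-2/n}$ for $n\ge3$
and Lipschitz for $n=2$; see \cite{BD2011}. The question of B{\l}ocki and
Dinew \cite[Question~24]{DGZ2016} is whether any better H\"older exponent of
the gradient rules out singularities. The real analogue is a theorem of
Urbas \cite{U1988}.

For positive $f\in C^\beta$, interior $C^{2,\beta}$ regularity was obtained
by Dinew, Zhang and Zhang \cite{DZZ2011} when the real Hessian is bounded, by
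Wang \cite{W2012} when the Laplacian is bounded, and by Li, Li and Zhang
\cite{LLZ2018} when $u\in C^{1,\alpha}$ with $\alpha$ close to $1$.
Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHHLSZ} reached the full range
$\alpha>1-2/n$. They compare averages of $u$ at two radii, absorb an error
term by a weighted supremum, and convert the result into a better exponent
$\alpha$ by potential theory. This is repeated until \cite{LLZ2018} applies.
Jin, Liu and Zhang \cite{JLZ2026} extended the theorem to $k$-Hessian
equations, under a weaker hypothesis on $u$. They also improve the exponent
repeatedly, and then compare solutions of Dirichlet problems on shrinking
balls. For the critical Sobolev condition on $u$, see \cite{Sobolev2026}.

We write $B_r=B_r(0)\subset\C^n$ and
$\Delta_e=4\sum_j\partial_j\partial_{\bar j}$. H\"older norms and seminorms
are denoted by $|\cdot|_{k,\sigma;\Omega}$, $|\cdot|_{\sigma;\Omega}$ and
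$[\,\cdot\,]_{\sigma;\Omega}$. The means of $w$ over $B_s(z)$ and
$\partial B_s(z)$ are $\MB_sw(z)$ and $\MS_sw(z)$. A \emph{solution} of
\eqref{MA} is a continuous plurisubharmonic function satisfying it in the
sense of Bedford and Taylor. Our aim is a direct proof of the main theorem
of \cite{DHHLSZ}.

\begin{theorem}[H\"older density]\label{thm:holder}
Let $n\ge2$, $1-2/n<\alpha\le1$ and $0<\beta<1$. Let $f\in C^\beta(B_2)$
have $f_*=\inf_{B_2}f>0$. Every solution $u\in C^{1,\alpha}(B_2)$ of
\eqref{MA} belongs to $C^{2,\beta}(B_1)$, and
\[
 |u|_{2,\beta;B_1}\le
 C\bigl(n,\alpha,\beta,|u|_{1,\alpha;B_2},|f|_{\beta;B_2},f_*\bigr).
\]
\end{theorem}

The difficulty lies in bounding the Laplacian. For this we need only a
one-sided condition on the density.

\begin{theorem}[Laplacian bound]\label{thm:laplace}
Let $n\ge2$ and $1-2/n<\alpha\le1$. Let $g:B_2\to\mathbb R$ be upper
semicontinuous, and assume that for some $g_*>0$, $\beta>0$ and $L\ge0$,
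\begin{equation}\label{density}
 g\ge g_*,\qquad
 \MB_sg(z)\ge g(z)-Ls^\beta\quad\text{whenever }\overline{B_s(z)}\subset B_2 .
\end{equation}
Every solution $u\in C^{1,\alpha}(B_2)$ of \eqref{MA} with $f=g^n$ satisfies
\[
 0\le\Delta_eu\le C\bigl(n,\alpha,\beta,[Du]_{\alpha;B_2},g_*,L\bigr)
 \quad\text{in distributions on }B_{3/2}.
\]
\end{theorem}

If $g\ge g_*$ and $\Delta_eg$ is bounded below, the upper semicontinuous
representative of $g$ satisfies \eqref{density} with $\beta=2$. So
Theorem~\ref{thm:laplace} also gives the Laplacian bound behind the
$C^{1,1}$ estimate \cite[Theorem~1.2]{DHHLSZ}. We do not revisit the
passage to the real Hessian in that case. As in \cite{DHHLSZ},
Theorem~\ref{thm:holder} answers the question of B{\l}ocki and Dinew.

\begin{corollary}[Smooth density]\label{cor:smooth}
If $n\ge2$, $1-2/n<\alpha\le1$ and $0<f\in C^\infty(\Omega)$, then every
solution $u\in C^{1,\alpha}(\Omega)$ of \eqref{MA} is smooth in $\Omega$.
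\end{corollary}

The idea is to let the averaging radius vary. For a suitable average $u_t$
of $u$ at radius $t$, we maximize
\[
 e^{t^\sigma}\,\frac{u_t(z)-u(z)}{t^2}-\frac{|z-p|^2}{t^{\gamma}}
\]
in both $z$ and $t$. At the maximum a small perturbation of $u_t$ touches
$u$ from below, so the complex Hessian of $u_t$ has determinant at most
about $f$. This Hessian is also an average of matrices with determinant at
least about $f$. Near equality in the concavity of $\det^{1/n}$ then forces
$u_t-u$ to grow almost quadratically in $t$. The factor $e^{t^\sigma}$
outweighs the error, so the maximum occurs at the largest allowed radius,
where the bound is trivial.

Several ingredients come from earlier work. Touching $u$ from below by its
averages, and the rough bounds in Lemma~\ref{lem:average}, follow
\cite{DHHLSZ}, which uses the Green average of Hu and Sheng \cite{HS2026}.
Square-root stability of the trace, as in Lemma~\ref{lem:growth}, is used to
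compare consecutive scales in \cite[Lemma~2.1(ii)]{JLZ2026} and, along a
flow on a compact manifold, by Seyyedali \cite{S2026}. Treating the scale as
a variable in a maximum principle is in the spirit of Ishii and Lions
\cite{IL1990}, and of the three-point argument of Hung, Liu and Trudinger
\cite{HLT2026} for classical solutions with zero boundary values. What we add
is the growth inequality of Lemma~\ref{lem:growth} and the test function
above, which together replace all the iterations.

\section{A radial average and its complex Hessian}

In this section and in Section~\ref{sec:max} we assume the hypotheses of
Theorem~\ref{thm:laplace}, and $C$ depends only on the quantities listed
there. Put $\delta=1-\alpha$, so that $0\le\delta<2/n\le1$.

We use two standard facts of pluripotential theory. First, the mixed
Monge-Amp\`ere inequality \cite{D2009,GLZ2019} gives, for every constant
Hermitian matrix $M>0$ with $\det M=1$,
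\begin{equation}\label{sub}
 \tr\bigl(M(u_{\ijbar})\bigr)\ge ng\quad\text{in distributions.}
\end{equation}
Second, if $\phi$ is $C^2$, if $\phi-u$ has a local maximum at $\xi$, and if
$(\phi_{\ijbar}(\xi))>0$, then
\begin{equation}\label{super}
 \det(\phi_{\ijbar}(\xi))\le g(\xi)^n .
\end{equation}
To see this, normalize $\phi(\xi)=u(\xi)$ and suppose that \eqref{super}
fails. For small $c,r>0$ the function $\phi+c(r^2-|z-\xi|^2)$ is then
plurisubharmonic on $B_r(\xi)$, with determinant at least $g^n$, and is at
most $u$ on $\partial B_r(\xi)$. By the comparison principle \cite{BT1982}
it is at most $u$ at $\xi$, which is false.

For $z\in B_{7/4}$ and $0<s,t\le1/4$, define
\[
 u_t=\frac1t\int_0^t\MS_su\,ds,\qquad Q_t=u_t-u,\qquad
 A_s=\bigl((\MB_su)_{\ijbar}\bigr),\qquad H_t=\bigl((u_t)_{\ijbar}\bigr).
\]
We need three probability measures on $(0,1]$:
\[
 \mu=\Bigl(1-\frac1{2n}\Bigr)ds+\frac1{2n}\,(\text{unit mass at }1),\qquad
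 \nu_1=6s(1-s)\,ds,\qquad \nu_2=3s^2\,ds .
\]
Since $n\ge2$, we have $\nu_k\le3\,ds\le4\mu$ for $k=1,2$.

\begin{lemma}\label{lem:average}
The functions $\MB_su$ and $u_t$ are $C^2$ in $z$. Moreover $A_s>0$,
$\det A_s\ge(\MB_sg)^n$, and
\begin{gather}
 H_t=\int A_{ts}\,d\mu(s),\label{H}\\
 Q_t=\frac{t^2}{3n}\int\tr A_{ts}\,d\nu_1(s),\qquad
 t\,\partial_tQ_t=\frac{2t^2}{3n}\int\tr A_{ts}\,d\nu_2(s),\label{Q}\\
 0<Q_t\le Ct^{2-\delta},\qquad t^{(n-1)\delta}I\le CH_t.\label{rough}
\end{gather}
\end{lemma}

\begin{proof}
Let $d\omega$ be the uniform probability measure on the unit sphere. In real
coordinates, the divergence theorem gives
\[
 D_iD_j\MB_su(z)=\frac{2n}{s}\int
 \bigl(D_ju(z+s\omega)-D_ju(z)\bigr)\,\omega_i\,d\omega .
\]
Hence $\MB_su\in C^2$ and $|D^2\MB_su|\le Cs^{-\delta}$. Taking the trace,
we also get
\begin{equation}\label{S}
 \partial_s\MS_su=\frac{s}{2n}\Delta_e\MB_su=\frac{2s}{n}\tr A_s .
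\end{equation}
Averaging preserves plurisubharmonicity, so $A_s\ge0$. For $A\ge0$ we have
$(\det A)^{1/n}=\inf_M\frac1n\tr(MA)$, with $M$ as in \eqref{sub}. Averaging
\eqref{sub} therefore gives $(\det A_s)^{1/n}\ge\MB_sg\ge g_*$.

In polar coordinates, $\partial_s(s\MB_su)=2n\MS_su-(2n-1)\MB_su$.
Integration over $(0,t)$ yields $u_t=\int\MB_{ts}u\,d\mu(s)$. Since
$\delta<1$, we may differentiate twice under the integral sign. Thus
$u_t\in C^2$ and \eqref{H} holds. The identities \eqref{Q} follow by
inserting \eqref{S} in
\[
 Q_t=\frac1t\int_0^t(t-s)\,\partial_s\MS_su\,ds,\qquad
 t\,\partial_tQ_t=\MS_tu-u_t=\frac1t\int_0^ts\,\partial_s\MS_su\,ds .
\]
They give $0<Q_t\le Ct^{2-\delta}$. Finally, \eqref{H} gives
$H_t\le Ct^{-\delta}I$ and, by concavity of $\det^{1/n}$, also
$\det H_t\ge g_*^n$. These two bounds imply the last inequality in
\eqref{rough}.
\end{proof}

By \eqref{H} and \eqref{Q}, the quantities $\tr H_t$, $Q_t/t^2$ and
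$\partial_tQ_t/t$ are constant multiples of three averages of the same
function. These averages nearly agree when the concavity inequality is
nearly an equality.

\begin{lemma}\label{lem:growth}
Let $0\le\varepsilon\le1/18$. Suppose that, at some point,
$\det A_s\ge(1-\varepsilon)\det H_t$ for all $0<s\le t$. Then, at that point,
\[
 t\,\partial_tQ_t\ge\bigl(2-17\sqrt\varepsilon\,\bigr)Q_t .
\]
\end{lemma}

\begin{proof}
Fix $k\in\{1,2\}$ and put
$E=\frac13\bigl(\int A_{ts}\,d\nu_k(s)-H_t\bigr)$. The matrices $H_t+E$ and
$H_t-E$ are the averages of $A_{ts}$ against $(2\mu+\nu_k)/3$ and
$(4\mu-\nu_k)/3$. Both are probability measures, so concavity gives
\[
 H_t\pm E>0,\qquad \det(H_t\pm E)\ge(1-\varepsilon)\det H_t .
\]
The eigenvalues $\lambda_j$ of $H_t^{-1/2}EH_t^{-1/2}$ therefore lie in
$(-1,1)$. Multiplying the two determinant inequalities, we find
\[
 \prod_j(1-\lambda_j^2)\ge(1-\varepsilon)^2\ge1-2\varepsilon .
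\]
Thus $|\lambda_j|\le\sqrt{2\varepsilon}$ for every $j$, that is,
$\pm E\le\sqrt{2\varepsilon}\,H_t$. With $\eta=3\sqrt{2\varepsilon}\le1$,
taking traces gives
\[
 \Bigl|\int\tr A_{ts}\,d\nu_k(s)-\tr H_t\Bigr|\le\eta\tr H_t\qquad(k=1,2).
\]
By \eqref{Q},
$t\,\partial_tQ_t/Q_t\ge2(1-\eta)/(1+\eta)\ge2-4\eta\ge2-17\sqrt\varepsilon$.
\end{proof}

\section{Interior estimates}

\subsection{A maximum principle for the averaging error}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Set
\[
 \kappa=1-\frac{n\delta}{2}>0,\qquad \gamma=\delta+\kappa,\qquad
 \sigma=\frac13\min\{\beta,\kappa\}.
\]
The positivity of $\kappa$ is the hypothesis $\alpha>1-2/n$. Note that
$2-\gamma=(n-1)\delta+\kappa$.

Let $t_0\le1/4$ be small. Each smallness condition below involves only the
quantities listed in the theorem, and the constants $C$ do not depend on
$t_0$. Fix $p\in B_{3/2}$ and $0<\tau<t_0$, and let $(\xi,t)$ be a maximum
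point of the continuous function
\[
 \Phi(z,t)=e^{t^\sigma}\frac{Q_t(z)}{t^2}-\frac{|z-p|^2}{t^{\gamma}}
 \qquad\text{on }\overline{B_{1/4}(p)}\times[\tau,t_0].
\]
We claim that $t=t_0$.

Since $\Phi(\xi,t)\ge\Phi(p,t)>0$, the bound \eqref{rough} gives
$|\xi-p|^2\le Ct^{\gamma-\delta}=Ct^\kappa$. For small $t_0$, the point $\xi$
is therefore interior. Put
\[
 \phi(z)=u_t(z)-e^{-t^\sigma}t^{2-\gamma}|z-p|^2 .
\]
Then $\phi-u$ is a positive multiple of $\Phi(\cdot,t)$, so it has a local
maximum at $\xi$. At this point, \eqref{rough} gives, for small $t_0$,
\[
 (\phi_{\ijbar})\ge H_t-t^{(n-1)\delta+\kappa}I\ge(1-Ct^\kappa)H_t>0 .
\]
Hence $(1-Ct^\kappa)(\det H_t)^{1/n}\le g(\xi)$ by \eqref{super}. On the
other hand, Lemma~\ref{lem:average} and \eqref{density} give
\[
 (\det A_s)^{1/n}\ge g(\xi)-Lt^\beta\ge(1-Ct^\beta)\,g(\xi)\qquad(0<s\le t).
\]
Consequently $\det A_s\ge(1-Ct^{3\sigma})\det H_t$ at $\xi$ for all
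$0<s\le t$. For small $t_0$, Lemma~\ref{lem:growth} applies and shows that
at $(\xi,t)$
\begin{align*}
 t\,\partial_t\Phi
 &=\frac{e^{t^\sigma}}{t^2}
   \bigl(t\,\partial_tQ_t-2Q_t+\sigma t^\sigma Q_t\bigr)
   +\gamma\,\frac{|\xi-p|^2}{t^\gamma}\\
 &\ge\frac{e^{t^\sigma}Q_t}{t^2}\bigl(\sigma t^\sigma-Ct^{3\sigma/2}\bigr)>0 .
\end{align*}
If $t<t_0$, a slight increase of $t$ would increase $\Phi$. This proves the
claim.

It follows that
\[
 \frac{Q_\tau(p)}{\tau^2}\le\Phi(p,\tau)\le\Phi(\xi,t_0)\le Ct_0^{-\delta}
 \qquad(p\in B_{3/2},\ 0<\tau<t_0).
\]
By \eqref{Q}, the left side equals $\Delta_ew_\tau(p)/(12n)$, where
$w_\tau=\int\MB_{\tau s}u\,d\nu_1(s)$. As $\tau\to0$, we have $w_\tau\to u$
uniformly on $B_{3/2}$. Thus $0\le\Delta_eu\le Ct_0^{-\delta}$ there in
distributions.
\end{proof}

\subsection{H\"older and smooth densities}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
The function $g=f^{1/n}$ is continuous and satisfies \eqref{density} with
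$g_*=f_*^{1/n}$ and $L=\frac1nf_*^{1/n-1}[f]_{\beta;B_2}$. By
Theorem~\ref{thm:laplace}, $\Delta_eu$ is bounded on $B_{3/2}$. The theorem
now follows from the known estimate for solutions with bounded Laplacian,
stated as Lemma~\ref{lem:classical} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Applying Theorem~\ref{thm:holder} to $r^{-2}u(p+rz)$, for $p\in\Omega$ and
small $r$, gives $u\in C^{2,1/2}_{\mathrm{loc}}(\Omega)$. Equation \eqref{MA}
is elliptic at $u$, so the Schauder bootstrap \cite[Lemma~17.16]{GT} gives
$u\in C^\infty(\Omega)$.
\end{proof}

\appendix
\section{Second derivative regularity from a Laplacian bound}

The following estimate goes back to Wang \cite{W2012}; see also
\cite{DZZ2011}. We recall how it follows from textbook results, by Wang's
reduction to a uniformly elliptic equation, in order to cover weak solutions
and the exact exponent $\beta$.

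\begin{lemma}\label{lem:classical}
Let $u$ be a bounded solution of \eqref{MA} on $B_{3/2}$, where
$f\in C^\beta(B_{3/2})$, $0<\beta<1$ and $f\ge f_*>0$. If
$\Delta_eu\le\Lambda$ in distributions, then $|u|_{2,\beta;B_1}\le C$, where
$C$ depends only on $n$, $\beta$, $\Lambda$, $f_*$, $|f|_{\beta;B_{3/2}}$ and
$\sup|u|$.
\end{lemma}

\begin{proof}
Since $0\le\Delta_eu\le\Lambda$, we have $u\in W^{2,q}_{\mathrm{loc}}$ for
all finite $q$, and $U=(u_{\ijbar})$ satisfies $0\le U\le\Lambda I$ almost
everywhere. Mollification and the Bedford-Taylor convergence theorem
\cite{BT1982} give $\det U=f$ almost everywhere. Hence $U\ge\lambda I$ with
$\lambda=f_*\Lambda^{1-n}$. Define
\[
 F(D^2w)=\min\Bigl\{\tfrac1n\tr\bigl(M(w_{\ijbar})\bigr):\
 0<M\le(\Lambda/\lambda)I,\ \det M=1\Bigr\}.
\]
This operator is concave and uniformly elliptic on real symmetric matrices.
The matrix $M=(\det U)^{1/n}U^{-1}$ is admissible, so $F(D^2u)=f^{1/n}$
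almost everywhere. By the Bony-Lions maximum principle \cite{L1983}, a
$W^{2,q}_{\mathrm{loc}}$ solution with $q>2n$ is a viscosity solution. For
such operators, the Evans-Krylov-Caffarelli theorem
\cite[Theorems~6.6 and~8.1]{CC1995} gives an interior $C^{2,b}$ estimate for
viscosity solutions with $C^b$ right-hand side, whenever $b>0$ is small in
terms of the dimension and the ellipticity constants. Thus
$|u|_{2,b;B_{11/8}}\le C$ for some $b\in(0,\beta)$ depending only on the data.

To recover the exponent $\beta$, let $0<|h|\le1/16$ and $w=u(\cdot+h)-u$.
On $B_{5/4}$,
\[
 \tr\bigl(P(w_{\ijbar})\bigr)=f(\cdot+h)-f,\qquad
 P=\int_0^1\operatorname{adj}\bigl(sU(\cdot+h)+(1-s)U\bigr)\,ds .
\]
The matrix $P$ is uniformly positive and bounded in $C^b$. The right-hand
side has $C^b$ norm at most $C|h|^{\beta-b}$, and $|w|\le C|h|$. The linear
Schauder estimate \cite[Theorem~6.2]{GT} gives
$|w|_{2,b;B_{9/8}}\le C|h|^{\beta-b}$. So for $x\in B_1$ and $v=D^2u$,
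\[
 |v(x+2h)-2v(x+h)+v(x)|=|D^2w(x+h)-D^2w(x)|\le C|h|^\beta .
\]
Therefore $|v(x+h)-v(x)|\le\frac12|v(x+2h)-v(x)|+C|h|^\beta$. Double $h$
until its length exceeds $1/16$. Since $v$ is bounded and $\beta<1$, summing
the geometric series gives $|v(x+h)-v(x)|\le C|h|^\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT1982} E. Bedford and B. A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. 149 (1982), 1--40.

\bibitem{BD2011} Z. B{\l}ocki and S. Dinew,
\emph{A local regularity of the complex Monge-Amp\`ere equation},
Math. Ann. 351 (2011), 411--416.

\bibitem{CC1995} L. Caffarelli and X. Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{DHHLSZ} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang,
\emph{An optimal interior $C^{2,\beta}$ estimate for the complex
Monge-Amp\`ere equation}, arXiv:2611.41865.

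\bibitem{D2009} S. Dinew,
\emph{An inequality for mixed Monge-Amp\`ere measures},
Math. Z. 262 (2009), 1--15.

\bibitem{DGZ2016} S. Dinew, V. Guedj and A. Zeriahi,
\emph{Open problems in pluripotential theory},
Complex Var. Elliptic Equ. 61 (2016), 902--930.

\bibitem{DZZ2011} S. Dinew, X. Zhang and X. Zhang,
\emph{The $C^{2,\alpha}$ estimate of complex Monge-Amp\`ere equation},
Indiana Univ. Math. J. 60 (2011), 1713--1722.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

\bibitem{GLZ2019} V. Guedj, C. H. Lu and A. Zeriahi,
\emph{Weak subsolutions to complex Monge-Amp\`ere equations},
J. Math. Soc. Japan 71 (2019), 727--738.

\bibitem{HS2026} J. Hu and L. Sheng,
\emph{Interior $C^2$ estimates and a Liouville theorem for the complex
Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

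\bibitem{HLT2026} J.-Y. Hung, J. Liu and N. Trudinger,
\emph{A new approach to interior estimates for fully nonlinear elliptic
equations, II: Complex Monge-Amp\`ere equations}, arXiv:2612.40295.

\bibitem{IL1990} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JLZ2026} X. Jin, J. Liu and X. Zhang,
\emph{Interior regularity of real and complex $k$-Hessian equations},
arXiv:2612.06142.

\bibitem{LLZ2018} C. Li, J. Li and X. Zhang,
\emph{A $C^{2,\alpha}$ estimate of the complex Monge-Amp\`ere equation},
J. Funct. Anal. 275 (2018), 149--169.

\bibitem{L1983} P.-L. Lions,
\emph{A remark on Bony maximum principle},
Proc. Amer. Math. Soc. 88 (1983), 503--508.

\bibitem{S2026} R. Seyyedali,
\emph{Second order estimates for complex Monge-Amp\`ere equations with
continuous right-hand side on compact K\"ahler manifolds}, arXiv:2612.42415.

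\bibitem{U1988} J. Urbas,
\emph{Regularity of generalized solutions of Monge-Amp\`ere equations},
Math. Z. 197 (1988), 365--393.

\bibitem{W2012} Y. Wang,
\emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere
equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem{Sobolev2026}
\emph{Interior regularity of $W^{2,p}$ solutions to the complex
Monge-Amp\`ere equation}, preprint, arXiv:2612.33541.

\end{thebibliography}

\end{document}
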